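# Local perturbations of symmetric exclusion via the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung's theorem says that changing finitely many rates of a transient symmetric exclusion process does not change the asymptotics of its invariant measures. We give a half-page proof without duality: the probability that the two processes disagree at a site solves the heat equation away from the perturbation.

The statement needs one correction. The original proof uses that hitting probabilities vanish at infinity, which does not follow from transience, and without this property the theorem is false. We show that it is exactly the condition under which the theorem holds for all perturbations. Under transience alone, we also prove that the two sets of invariant measures are in bijection, answering a question left open by Jung.

## 1. Background and results

Let $\mathcal S$ be countable, and let $p$ be a symmetric irreducible kernel on $\mathcal S$ with $\Lambda=\sup_x\sum_y p(x,y)<\infty$. A *perturbation* of $p$ is a kernel $\bar p\ge0$ that differs from $p$ at finitely many ordered pairs and is positive wherever $p$ is. Fix a finite nonempty set $B$ such that $\bar p=p$ outside $B\times B$.

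The exclusion process with kernel $p$ has generator
$$\Omega f(\eta)=\sum_{x,y}p(x,y)\,\eta(x)(1-\eta(y))\,[f(\eta_{xy})-f(\eta)],\qquad \eta\in\{0,1\}^{\mathcal S},$$
where $\eta_{xy}$ is $\eta$ with the values at $x$ and $y$ exchanged. Let $S(t)$ be its semigroup and $\mathcal I$ its set of invariant probability measures. Define $\bar\Omega$, $\bar S(t)$ and $\bar{\mathcal I}$ likewise from $\bar p$.

Let $X_t$ be the continuous-time Markov chain with generator $Lg(x)=\sum_y p(x,y)[g(y)-g(x)]$, and put
$$h(x)=\mathbb P^x(X_t\in B\text{ for some }t\ge0).$$
Then $h=1$ on $B$ and $Lh=0$ off $B$. The function $h$ is the same for $p$ and $\bar p$, and either chain is transient exactly when $h\not\equiv1$. So $p$ is transient if and only if $\bar p$ is.

For finite $A\subset\mathcal S$ let $f_A(\eta)=\prod_{x\in A}\eta(x)$. Write $\mu\sim\bar\mu$ if
$$\mu(f_{A^n})-\bar\mu(f_{A^n})\longrightarrow0 \tag{1}$$
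for every $k$ and every sequence of $k$-element sets $A^n$ such that each site lies in only finitely many $A^n$.

### Previous results

Liggett and Spitzer determined $\mathcal I$. Its extreme points are the measures $\mu_\alpha=\lim_t\nu_\alpha S(t)$, where $\alpha:\mathcal S\to[0,1]$ satisfies $L\alpha=0$ and $\nu_\alpha$ is the product measure with densities $\alpha$ [2, Section VIII.1].

The main theorem of Jung [1, Theorem 1.1] asserts that, in the transient case,

- **(a)** for each $\bar\mu\in\bar{\mathcal I}$ there is $\mu\in\mathcal I$ with $\mu\sim\bar\mu$;
- **(b)** for each $\mu\in\mathcal I$ there is $\bar\mu\in\bar{\mathcal I}$ with $\mu\sim\bar\mu$.

His proof constructs an approximate dual process, which has a cemetery state and depends on the path of the particle system. This is coupled with the $k$-particle dual of the symmetric process, and both are run forwards and backwards in time. I know of no other proof.

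Jung also obtains convergence of $\mu\bar S(t)$ for $\mu\in\mathcal I$, using an infinitesimal coupling [1, Theorem 1.2]. He identifies $\bar{\mathcal I}$ with the set of these limits when a single rate is changed [1, Theorem 1.3], and leaves the general case open.

### The necessary correction

The proof of (a) and (b) in [1] rests on its Proposition 2.1, whose conclusion is equivalent to
$$h(x)\to0\quad\text{as }x\to\infty. \tag{H}$$
Here $x\to\infty$ means that $x$ leaves every finite set. By irreducibility, (H) depends only on $p$ and not on $B$.

In [1], (H) is treated as a consequence of transience. It does hold for all transient symmetric random walks on $\mathbb Z^d$ or on any countable group (Section 5). For general transient kernels it can fail, and **(a) and (b) are false under transience alone** (Section 3). We therefore prove an estimate valid for every kernel, deduce (a) and (b) under (H), and show that no weaker hypothesis on $p$ suffices.

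### Results

**Theorem 1 (main theorem).** *For each $\bar\mu\in\bar{\mathcal I}$ there is $\mu\in\mathcal I$, and for each $\mu\in\mathcal I$ there is $\bar\mu\in\bar{\mathcal I}$, such that*
$$|\mu(f_A)-\bar\mu(f_A)|\le\sum_{x\in A}h(x)\qquad\text{for all finite }A. \tag{2}$$
*In particular, (H) implies (a) and (b).*

**Theorem 2.** *Let $p$ be transient and let $\bar p$ be any perturbation. The weak limits*
$$\Phi\mu=\lim_{t\to\infty}\mu\bar S(t)\quad(\mu\in\mathcal I),\qquad \Psi\bar\mu=\lim_{t\to\infty}\bar\mu S(t)\quad(\bar\mu\in\bar{\mathcal I})$$
*exist and define mutually inverse affine bijections between $\mathcal I$ and $\bar{\mathcal I}$. Each pair $(\mu,\Phi\mu)$ satisfies (2). If $\mu\in\mathcal I$, $\bar\mu\in\bar{\mathcal I}$ and $\mu\sim\bar\mu$, then $\bar\mu=\Phi\mu$.*

In particular, the extreme points of $\bar{\mathcal I}$ are exactly the measures $\Phi\mu_\alpha$.

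**Theorem 3.** *For transient $p$, the following are equivalent: condition (H); statement (a) for every perturbation of $p$; statement (b) for every perturbation of $p$.*

What is new in Theorem 1 is the proof. The bound (2) is implicit in [1], which also uses time averages. Our argument replaces both dual processes and the time reversal by one equation for a function of a single site. It treats (a), (b) and all $k$ together, and uses nothing from the later sections.

Theorem 2 recovers Jung's convergence result and extends his Theorem 1.3 from one changed rate to finitely many. To my knowledge this extension, the counterexample and Theorem 3 are new.

## 2. Proof of the main theorem

Besides the standard construction of particle systems [2, Theorem I.3.9], we use one general fact. For a Feller process on a compact metric space, every weak limit point of the time-averaged laws is invariant [2, Proposition I.1.8].

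**Coupling.** Start $\eta_t$ and $\bar\eta_t$ from the same configuration, with an arbitrary law $\nu$. For each unordered pair $\{x,y\}\not\subset B$, at rate $p(x,y)$ exchange the values at $x$ and $y$ in both configurations at once. This is the usual stirring construction. Jumps with both ends in $B$ are made independently, with kernel $p$ for $\eta_t$ and kernel $\bar p$ for $\bar\eta_t$. On pairs not contained in $B$ the two kernels are equal and symmetric, so $\eta_t$ has law $\nu S(t)$ and $\bar\eta_t$ has law $\nu\bar S(t)$.

**Maximum principle.** Let $d_t(x)=\mathbb P(\eta_t(x)\ne\bar\eta_t(x))$. A site outside $B$ is affected only by the common exchanges, so
$$\partial_t d_t(x)=Ld_t(x),\qquad x\notin B. \tag{3}$$
The difference $w_t=d_t-h$ also satisfies (3), and it is nonpositive on $B$ and at time $0$. Put $p(x)=\sum_y p(x,y)$ and $M(t)=\sup_x\max\{w_t(x),0\}\le1$. For $x\notin B$,
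$$w_t(x)=e^{-p(x)t}w_0(x)+\int_0^t e^{-p(x)(t-s)}\sum_y p(x,y)w_s(y)\,ds\le\Lambda\int_0^tM(s)\,ds.$$
Gronwall's inequality gives $M\equiv0$, that is, $d_t\le h$. A union bound now gives
$$|\nu S(t)(f_A)-\nu\bar S(t)(f_A)|\le\sum_{x\in A}h(x)\qquad\text{for all }t\ge0. \tag{4}$$

**Averaging.** By compactness, choose $T_n\to\infty$ along which both limits
$$\mu=\lim_n\frac1{T_n}\int_0^{T_n}\nu S(t)\,dt\in\mathcal I,\qquad \bar\mu=\lim_n\frac1{T_n}\int_0^{T_n}\nu\bar S(t)\,dt\in\bar{\mathcal I}$$
exist. By (4) they satisfy (2). If $\nu\in\bar{\mathcal I}$ then $\bar\mu=\nu$, and if $\nu\in\mathcal I$ then $\mu=\nu$. This proves both existence statements.

Finally, the sets $A^n$ in (1) eventually avoid each finite set. Under (H), therefore, $\sum_{x\in A^n}h(x)\le k\max_{A^n}h\to0$. ∎

## 3. Transience alone is not enough

Attach a ray $r_0,r_1,r_2,\dots$ to $\mathbb Z^3$ by identifying $r_0$ with the origin. Let $p(x,y)=1$ for neighbours in this graph and $p(x,y)=0$ otherwise. Change one rate, setting $\bar p(r_0,r_1)=2$, and take $B=\{r_0,r_1\}$.

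Excursions into the ray return almost surely, and the steps made in $\mathbb Z^3$ form a simple random walk. Thus both chains are transient, but $h=1$ on the whole ray.

Let $\pi=1$ on $\mathbb Z^3$ and $\pi(r_n)=2$ for $n\ge1$. Then $\pi(x)\bar p(x,y)=\pi(y)\bar p(y,x)$ for all $x,y$. This detailed balance relation implies that the product measure $\bar\mu$ with densities $\pi/(1+\pi)$ lies in $\bar{\mathcal I}$ [2, Theorem VIII.2.1]. Its density is $1/2$ on $\mathbb Z^3$ and $2/3$ at $r_1,r_2,\dots$.

On the other hand, the density $\rho(x)=\mu\{\eta(x)=1\}$ of any $\mu\in\mathcal I$ satisfies $L\rho=0$. The sequence $(\rho(r_n))_{n\ge0}$ is therefore affine and bounded, hence constant. It follows that $\rho$ restricted to $\mathbb Z^3$ is harmonic for simple random walk, including at the origin. By Liouville's theorem, $\rho$ is constant on the whole graph.

If $\mu\sim\bar\mu$, then (1) with $k=1$ forces this constant to equal both $1/2$ and $2/3$. So (a) fails. Statement (b) fails too, since by Theorem 2 each of (a) and (b) is equivalent to
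$$\mu\sim\Phi\mu\quad\text{for all }\mu\in\mathcal I. \tag{5}$$

## 4. Convergence and uniqueness

From now on $p$ is transient. We trap both processes between two others, in which $B$ is kept empty or kept full. Monotone comparison with reservoirs is a classical technique for exclusion processes; see Liggett [3].

We write $\le$ for the stochastic order on measures and use the following standard facts.

- Ordered measures admit an ordered coupling [2, Theorem II.2.4].
- Exclusion semigroups preserve the order [2, Section VIII.2].
- A measure is invariant if and only if the generator applied to each local function has mean zero under it [2, Proposition I.2.13].

### Potentials

Let $P_t=e^{tL}$, let $G(x,y)=\int_0^\infty P_t(x,y)\,dt$, and write $\langle f,g\rangle=\sum_xf(x)g(x)$. The kernel $G$ is finite and symmetric. By transience,
$$P_th(x)=\mathbb P^x(X_s\in B\text{ for some }s\ge t)\to0.$$
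Letting $t\to\infty$ in $g-P_tg=-\int_0^tP_sLg\,ds$ therefore shows that
$$g=G(-Lg)\quad\text{whenever $|g|\le h$ and $Lg$ has finite support.} \tag{6}$$
In particular $h=Ge$, where $e=-Lh$ is nonnegative, nonzero and supported on $B$.

Write $\rho_\lambda(x)=\lambda\{\eta(x)=1\}$. For $\lambda\in\bar{\mathcal I}$, the equation $\lambda(\bar\Omega f_{\{x\}})=0$ reads
$$-L\rho_\lambda(x)=\sum_y\,[j(y,x)-j(x,y)], \tag{7}$$
where $j(x,y)=(\bar p(x,y)-p(x,y))\,\lambda\{\eta(x)=1,\eta(y)=0\}$. Hence $L\rho_\lambda$ is supported on $B$ and has sum zero. This expresses that the perturbation conserves particles.

**Lemma 4.** *If $\lambda^-\le\lambda^+$ belong to $\bar{\mathcal I}$ and $d=\rho_{\lambda^+}-\rho_{\lambda^-}\le h$, then $\lambda^-=\lambda^+$.*

*Proof.* By (7), $c=-Ld$ is supported on $B$ and has sum zero. By (6), $d=Gc$. Since $h=1$ on $B$,
$$\langle e,d\rangle=\langle Ge,c\rangle=\langle h,c\rangle=\sum_{x\in B}c(x)=0.$$
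As $d\ge0$, it vanishes at some site.

Take $\eta\le\xi$ with laws $\lambda^-$ and $\lambda^+$. If $d(x)=0$, then $\eta(x)=\xi(x)$ almost surely. Subtracting the two stationarity equations at $x$ gives
$$\begin{aligned}0&=\sum_y\mathbb E\Big[\big(\bar p(y,x)(1-\eta(x))+\bar p(x,y)\eta(x)\big)\big(\xi(y)-\eta(y)\big)\Big]\\&\ge\sum_y\min\{\bar p(x,y),\bar p(y,x)\}\,d(y).\end{aligned}$$
So $d(y)=0$ whenever $p(x,y)>0$. By irreducibility $d\equiv0$, and $\eta=\xi$ almost surely. ∎

### Proof of Theorem 2

**Upper and lower bounds.** Add two configurations $\eta^-_t$ and $\eta^+_t$ to the coupling of Section 2. Initially they equal $\eta_0$ off $B$, and on $B$ they equal $0$ and $1$ respectively. They take part in every common exchange, after which their values on $B$ are reset to $0$ and $1$. Each is a Feller process by itself. Every transition preserves each of the inequalities
$$\eta^-\le\eta\le\eta^+,\qquad\eta^-\le\bar\eta\le\eta^+.$$

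The function $\mathbb E[\eta_t^+(x)-\eta_t^-(x)]$ satisfies (3), and it is at most $h$ on $B$ and at time $0$. As in Section 2, it is at most $h$ everywhere and at all times. Averaging all four laws along a common sequence $T_n$ yields
$$\mu^-\le\mu\le\mu^+,\qquad\mu^-\le\bar\mu\le\mu^+,\qquad\rho_{\mu^+}-\rho_{\mu^-}\le h.$$
Here $(\mu,\bar\mu)$ is a pair as in Section 2, and $\mu^\pm$ is invariant for $\eta_t^\pm$.

**Convergence.** Restart the coupling with $\bar\eta_0=\eta_0^+$ of law $\mu^+$. This shows that $\mu^+\bar S(s)\le\mu^+$ for all $s$, and applying $\bar S(t)$ gives $\mu^+\bar S(t+s)\le\mu^+\bar S(t)$. The functions $f_A$ are increasing and determine weak convergence. Hence $\mu^+\bar S(t)$ decreases to some $\lambda^+\in\bar{\mathcal I}$. Likewise $\mu^-\bar S(t)$ increases to some $\lambda^-\in\bar{\mathcal I}$, and
$$\mu^-\le\lambda^-\le\lambda^+\le\mu^+.$$

By Lemma 4, $\lambda^-=\lambda^+$. Every measure between $\mu^-$ and $\mu^+$ therefore converges under $\bar S(t)$ to this common limit. The invariant measure $\bar\mu$ is one such measure, so the limit is $\bar\mu$. In particular $\mu\bar S(t)\to\bar\mu$.

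The same argument applies with $p$ in place of $\bar p$, keeping $B$ and $\mu^\pm$. It gives $\bar\mu S(t)\to\mu$.

By choice of $\nu$, every element of $\mathcal I$ occurs as $\mu$ and every element of $\bar{\mathcal I}$ occurs as $\bar\mu$. So $\Phi$ and $\Psi$ are well defined and mutually inverse, and each pair $(\mu,\Phi\mu)$ satisfies (2). Both maps are affine, being limits of affine maps.

**The last assertion.** Now let $\mu\in\mathcal I$ and $\bar\mu\in\bar{\mathcal I}$ be any measures with $\mu\sim\bar\mu$. Put $g(A)=\bar\mu(f_A)-\mu(f_A)$. Fix a set $A$ of size $k$, and trace its sites back for time $t$ through the stirring construction of the symmetric process. This gives
$$\bar\mu S(t)(f_A)-\mu(f_A)=\mathbb E\,g(A_t),$$
where $A_t$ consists of $k$ distinct points with marginal laws $P_t(a,\cdot)$, $a\in A$.

Given $\delta>0$, there is a finite $K$ such that $|g|<\delta$ on all $k$-element sets disjoint from $K$. Otherwise an exhaustion of $\mathcal S$ would produce a sequence violating (1). By transience, $\mathbb P(A_t\cap K\ne\emptyset)\to0$. Thus $\mathbb E\,g(A_t)\to0$, so $\Psi\bar\mu=\mu$. ∎

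## 5. Condition (H) is sharp

### Proof of Theorem 3

Theorem 1 gives the sufficiency of (H). Conversely, assume that (a) holds for every perturbation, or that (b) does. Then (5) holds for every perturbation.

Take $u\ne v$ with $p(u,v)>0$, increase this one rate by $1$, and let $B=\{u,v\}$. Let $\mu\in\mathcal I$ be the product measure of density $1/2$, and put
$$\bar\mu=\Phi\mu,\qquad a=\bar\mu\{\eta(u)=1,\eta(v)=0\}.$$
We claim that $a>0$. If $a=0$, then $\bar\Omega f=\Omega f$ holds $\bar\mu$-almost surely for every local $f$, so $\bar\mu\in\mathcal I$. Then $\bar\mu=\Psi\bar\mu=\mu$, which gives $a=1/4$, a contradiction.

By (2), $|\rho_{\bar\mu}-1/2|\le h$. So (6) and (7) give
$$\rho_{\bar\mu}(x)-\tfrac12=a\,[G(x,v)-G(x,u)].$$
(On lattices, such dipole profiles were studied by Sadhu, Majumdar and Mukamel [4].) By (5), the left side tends to $0$ as $x\to\infty$. Summing along paths, we obtain
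$$G(x,y)-G(x,z)\to0\quad\text{as }x\to\infty,\qquad\text{for all }y,z. \tag{8}$$

Fix a site $o$. The function $G(\cdot,o)$ is bounded by $G(o,o)$. Suppose that $x_n\to\infty$ and $G(x_n,o)\to\gamma$. We show that $\gamma=0$, which implies (H) because $h=Ge$ and $e$ has finite support.

For a finite nonempty $K$, apply (6) with $K$ in place of $B$ to write its hitting probability as $h_K=Ge_K$. Put
$$C_K=\sum_ye_K(y)=\langle e_K,Ge_K\rangle.$$
By (8), $h_K(x_n)\to\gamma C_K$, so $\gamma C_K\le1$.

The form $\langle m,Gm'\rangle=\int_0^\infty\langle P_{s/2}m,P_{s/2}m'\rangle\,ds$ obeys the Cauchy–Schwarz inequality. Taking $m=P_t(o,\cdot)$, we get
$$\gamma\,m(K)^2\le\gamma\,\langle m,Ge_K\rangle^2\le\gamma\,C_K\,\langle m,Gm\rangle\le\int_{2t}^\infty P_s(o,o)\,ds.$$
Letting $K\uparrow\mathcal S$ and then $t\to\infty$ gives $\gamma=0$. ∎

### When (H) holds

It suffices that $\int_0^\infty\sup_yP_t(y,y)\,dt<\infty$. Indeed, for fixed $t$ and $z$, $P_t(x,z)=P_t(z,x)$ is summable in $x$, so it tends to $0$ as $x\to\infty$. By Cauchy–Schwarz it is at most $\sup_yP_t(y,y)$. Dominated convergence gives $G(x,z)\to0$, and (H) follows.

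This covers every transient symmetric kernel that is invariant under a transitive group of permutations of $\mathcal S$, since then $P_t(y,y)$ does not depend on $y$.

### What remains true without (H)

For every transient $p$, statements (a) and (b) hold for sequences $A^n$ that avoid a fixed exceptional set $N$. This set can be chosen so that the chain started at $o$ almost surely visits only finitely many of its sites.

To see this, note that $h(X_t)$ is a nonnegative supermartingale with mean $P_th(o)\to0$, so it tends to $0$ almost surely. The chain therefore visits only finitely many sites of $F_i=\{h>1/i\}$. Choose a finite $K_i$ such that it meets $F_i\setminus K_i$ with probability at most $2^{-i}$, and put $N=\bigcup_i(F_i\setminus K_i)$. By the Borel–Cantelli lemma, $N$ has the stated property. Since $F_i\setminus N\subset K_i$, we have $h(x)\to0$ as $x\to\infty$ outside $N$. Thus (2) gives (1) for all sequences avoiding $N$.

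## References

1. P. Jung, *Perturbations of the symmetric exclusion process*, arXiv:math/0309237 (2003). All statements and numbering quoted here refer to this version.
2. T. M. Liggett, *Interacting Particle Systems*, Springer, New York, 1985.
3. T. M. Liggett, *Ergodic theorems for the asymmetric simple exclusion process*, Trans. Amer. Math. Soc. 213 (1975), 237–261.
4. T. Sadhu, S. N. Majumdar and D. Mukamel, *Long-range steady state density profiles induced by localized drive*, Phys. Rev. E 84 (2011), 051136; arXiv:1106.1838.
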